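# Polyhedral Gömböcs: an example with at most 739 faces, and the shapes they approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit homogeneous convex polyhedron with exactly two equilibria and at most 739 faces, with a proof that can be checked by hand. The previous record, certified by computer, has 56,946 faces. We also determine, in every dimension d ≥ 3, which convex bodies are limits of homogeneous polytopes with a given number of stable equilibria. For smooth bodies, strictly convex bodies, and bodies whose equilibria cover zero area, we prescribe the numbers of stable and unstable equilibria simultaneously.

## 1. Introduction

A convex body K ⊂ ℝᵈ is *centered* if its centroid is the origin o. A point p ∈ ∂K is an *equilibrium* (relative to o) if the hyperplane through p perpendicular to p supports K. Put n = d−1, and let ρ_K and h_K be the radial and support functions on the unit sphere 𝕊.

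A polytope is *nondegenerate* if each equilibrium lies in the relative interior of the face F cut out by that hyperplane. The *index* of the equilibrium is then n − dim F. A body is *Morse* if ρ_K is C² near every equilibrium, with nondegenerate Hessian there, and the index is then the Morse index. Equilibria of index 0 are *stable*, and those of index n are *unstable*. The *type* (m₀,…,mₙ) counts the equilibria of each index.

### Previous results

Várkonyi and Domokos [10] constructed the Gömböc, a homogeneous body in ℝ³ with only two equilibria. Lángi [6] proved that polyhedral Gömböcs exist. He deduced this from the theorem that a smooth centered Morse body in ℝ³, positively curved at its equilibria, is a limit of centered polyhedra with the same type and symmetries. He conjectured that the curvature assumption is unnecessary. Two main questions remained.

*How simple can a polyhedral Gömböc be?* This is the Gömböcedron prize problem; see [4, 8]. The first explicit examples are due to Schettini Gherardini [8]. The smaller has 56,946 faces, and [8] asks whether fewer than 1000 are possible.

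*Which shapes can be approximated?* Conway [2] asked which bodies are limits of monostable polyhedra. Lángi [6] showed that the ball is one, and conjectured characterizations for monostable, mono-unstable and mono-monostatic polyhedra. The ball is also a limit of mono-monostatic polyhedra [5]. Lángi and Tóth have announced a solution of Conway's question in ℝ³ [7]; their abstract does not state the answer.

### New results

**Theorem 1.** The polyhedron P of Section 2 has at most 739 faces. Relative to its centroid it has exactly two equilibria, one stable and one unstable, both nondegenerate.

This answers the question on 1000 faces. It lowers the upper bound for the mechanical complexity V+E+F−2 of the Gömböc class from 341,664 to 4,422.

A *pit* of a continuous function f on 𝕊 is a connected component of some set {f ≤ t} on which f ≡ t. A *peak* is a pit of −f. Let s(K) and u(K) be the numbers of pits and peaks of ρ_K. Limits below are Hausdorff limits.

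**Theorem 2.** Let d ≥ 3, let K be a centered convex body, and let S, U ≥ 1.

(a) K is a limit of centered nondegenerate polytopes with exactly S stable points if and only if s(K) ≤ S.

(b) Suppose that K is C¹, or strictly convex, or that its equilibria form a set of zero area. Then K is a limit of centered nondegenerate polytopes with exactly S stable and U unstable points if and only if s(K) ≤ S and u(K) ≤ U. This remains true if the conditions involving S are deleted.

Thus K is a limit of monostable polytopes exactly when every closed ball about its centroid meets ∂K in a connected set. In view of [7], I claim no novelty for the case d = 3, S = 1 of (a).

For d = 3, the conditions s(K) = 1 and u(K) = 1 are the conditions "flatness 1" and "thinness 1" of [6], because two components of a compact subset of S² are separated by a Jordan curve missing that subset. So (b) proves the other two parts of Lángi's conjecture for all the bodies listed, including all polytopes.

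**Theorem 3.** Let d ≥ 3.

(a) A centered Morse body invariant under a finite group G ⊂ O(d) is a limit of centered, G-invariant, nondegenerate polytopes of the same type.

(b) A vector (m₀,…,mₙ) is the type of a centered nondegenerate polytope if and only if some Morse function on 𝕊 has mᵢ critical points of index i for each i. Every such type occurs arbitrarily close to the ball.

Part (a) proves Lángi's curvature conjecture. By (b), homogeneous polytopes with exactly two equilibria exist in every dimension d ≥ 3.

I do not determine the minimum number of faces in Theorem 1, and I have not removed the hypothesis from Theorem 2(b).

## 2. Proof of Theorem 1

The construction combines the tennis-ball arrangement of [10] with Conway's spiral of right triangles [2, 3]. All decimals below come from elementary closed-form expressions.

### 2.1 The polyhedron

Put α = 2.7°, β = 2°, δ = 1.2°, R = sec 38° and h_k = R secᵏβ. Set

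- μ_k = (h_k − 0.852)/0.6 for k ≥ 18;
- μ_k = m sin kβ for k ≤ 18, where m = μ₁₈/sin 36°;
- ℓ₁ = R|y|, ℓ₂ = (|y| cos 56° − z sin 56°)/cos 18°, and ℓ₃ = −z/cos 16°.

The polyhedron P is defined by the following inequalities.

| | Inequality | Range | Planes |
|---|---|---|---|
| A | $\lvert y\rvert\cos k\alpha+(\lvert x\rvert\cos\psi+z\sin\psi)\sin k\alpha\le\sec^k\alpha$ | 0 ≤ k ≤ 19; ψ = 36°, 63°, 90° | 192 |
| A′ | $\lvert y\rvert\cos(7k)^\circ+\lvert x\rvert\sin(7k)^\circ\le1.008^k$ | 1 ≤ k ≤ 3 | 12 |
| Bᵢ | $\lvert x\rvert\cos k\alpha+\ell_i\sin k\alpha\le R\cos^k\alpha$ | 1 ≤ k ≤ 21; i = 1, 2, 3 | 210 |
| C | $\lvert y\rvert\cos k\delta-z\sin k\delta\le\cos^k\delta$ | 1 ≤ k ≤ 75 | 149 |
| D | $\lvert x\rvert\cos k\beta+z\sin k\beta+\mu_k\lvert y\rvert\le h_k$ | 1 ≤ k ≤ 44 | 176 |

There are 739 planes. Numerically, R ≈ 1.26902, h₁₈ ≈ 1.28301, μ₁₈ ≈ 0.7184, μ₄₄ ≈ 0.7525, m ≈ 1.2221 and R cos²¹α ≈ 1.23976.

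By symmetry the centroid lies on the z-axis. We show that P has just two equilibria relative to *every* interior point (0,0,−ε) with ε > 0, and then that the centroid is such a point. Throughout we may assume x, y ≥ 0. An inequality is *active* at a point if equality holds there. The *foot* of a line or plane is its point nearest to o.

**Spirals.** Consider the half-planes u cos kθ + v sin kθ ≤ secᵏθ, and put κ_θ = θ⁻¹ ln sec θ, with θ in radians. The families B and C correspond to negative k.

- Lines k and k+1 meet at the foot of line k+1. So the neighboring inequalities confine line k to the segment from its own foot to the next foot.
- These segments lie inside the spiral r = exp(κ_θφ), since ln sec t ≤ κ_θ t on [0,θ].
- The spiral r = exp(κ_θφ − κ_θ²/2) satisfies inequality k whenever |φ−kθ| ≤ π/2, since ln sec t ≥ t²/2.

Write a = κ_β ≈ 0.017457, b = κ_α ≈ 0.023571 and q = κ_δ ≈ 0.010473.

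Let f = max ℓᵢ. If an inequality Bᵢ is active, then ℓᵢ = f. For z ≤ 0 write (y,−z) = c(cos t, sin t) and f = cτ(t). For t < 38°, only ℓ₁ attains the maximum, and τ = R cos t. For t ≥ 38° we have 1 ≤ τ ≤ sec 18°. The inequalities C give c ≤ 1 on P.

### 2.2 Two lemmas

**Lemma 4.** Let Z = {z ≤ 0, x²/R² + y² ≤ 1}. On Z, the inequalities D, and A with k ≥ 1, hold strictly. So does A′ at points of Z with y ≤ cos 38° or x²/R² + y² ≤ 0.98².

*Proof.* Drop the z-terms and apply Cauchy–Schwarz. For A, put γ = kα and use sin²γ ≤ 0.73γ. The square of the resulting bound is at most

cos²γ + R² cos²36° sin²γ ≤ 1 + 0.055 sin²γ < 1 + kα² ≤ sec²ᵏα.

For D it is R² cos²kβ + μ_k². This is at most R² if k ≤ 18, and at most 1.055 + 0.753² < h₁₈² otherwise.

For A′ with k = 1, 2, 3, the left side is at most 0.88, 0.96, 1.016 on the first set, the maximum being at (x,y) = (R sin 38°, cos 38°). On the second set Cauchy–Schwarz gives 0.99, 1.00, 1.018. ∎

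**Lemma 5.** If an inequality A, A′, B₁ or D is active at (x,y,z) ∈ P, then y is at most the y-coordinate y\* of the foot of its plane. For A′ and B₁ we have y < y\*.

*Proof.* For A and A′, use the preceding inequality of the same spiral, noting that 1.008 cos 7° > 1 and y ≤ 1.

For B₁ the claim is y cos kα < Rx sin kα. If k ≤ 20, inequality k+1 gives the stronger Ry cos kα ≤ x sin kα. If k = 21, the last inequality A′ gives y < 0.90, while y\* > 0.92.

For D we have y\* = h_kμ_k/(1+μ_k²). First let k ≥ 18. Then y\* > 0.6, because 0.852μ_k > 0.6. Combine the two inequalities A of index 19 whose directions ψ enclose kβ. For 0.6 ≤ y ≤ 1 they give

x cos kβ + z sin kβ ≤ sec 13.5° · (sec¹⁹α − y cos 19α)/sin 19α < 0.852 − 0.82(y − 0.6).

As μ_k < 0.82, D can be active only where y < 0.6.

Now let k ≤ 17 and ψ = kβ ≤ 34°. Inequalities k and k+1 belong to a spiral in the variables (x, z+my). Hence

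x ≥ h_{k+1} cos(ψ+β) = R e^{aψ}(1 − tan ψ tan β) cos ψ ≥ R e^{−bψ} cos ψ,

where we used −ln(1 − tan ψ tan β) ≤ 0.0407ψ < (a+b)ψ. The polygon B in the (x,f)-plane lies inside the spiral r = Re^{−bφ} at the angle ψ. Therefore f ≤ R sin ψ, and y ≤ sin ψ. Finally, y\* ≥ Rm sin ψ/(1+μ₁₈²) > 1.02 sin ψ. ∎

### 2.3 The equilibria

Let p = (x,y,z) be an equilibrium relative to (0,0,−ε). Then

(x, y, z+ε) = Σ λᵢνᵢ, with all λᵢ > 0,  (1)

where the νᵢ are outer normals of active inequalities.

**Case 1: z > 0, y > 0.** Only A, A′, B₁ and D can be active. Take unit normals and put dᵢ = νᵢ·p ≤ |p|. Lemma 5 says that y ≤ dᵢ(νᵢ)_y, so the y-component of (1) gives Σλᵢ/dᵢ ≤ 1. The scalar product of (1) with p then gives |p|² + εz = Σλᵢdᵢ ≤ |p|², a contradiction.

**Case 2: z > 0, y = 0.** This part of the section is bounded by x ≤ R and the spiral D, whose largest radius is R sec⁴⁵β < 1.305. The lines A and A′ in this plane are at distance more than 1.308 from o. At every point except the top vertex, the forward edge direction w satisfies p·w ≥ 0 and w_z > 0, which excludes an equilibrium. The top vertex is the unique highest point of P, so it is a nondegenerate unstable equilibrium.

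**Case 3: z ≤ 0, x > 0, c > 0, t < 38°.** Every active normal satisfies ν_y x > ν_x y. This is clear if ν_x = 0, since then ν_y > 0. Otherwise ν_z ≥ 0, and Lemma 5 reads

y(ν_x² + ν_z²) ≤ ν_y(ν_x x + ν_z z),

with strict inequality if ν_z = 0. This gives the assertion, which contradicts (1).

**Case 4: z ≤ 0, x > 0, and either t ≥ 38° or c = 0.** Here f ≤ sec 18°, so B gives x² + f² ≤ R². Also y ≤ cos 38°. By Lemma 4, only B and C can be active. Their normals have ν_z ≤ 0, so (1) forces z < 0.

Every active inequality B satisfies c ≤ x tan kα. For k ≤ 20 this follows from c ≤ f ≤ x tan kα. For k = 21, the bound f ≤ sec 18° gives x > 0.6574 > cot 21α, and c ≤ 1.

Scale the B-normals as in the table and take the scalar product of (1) with (0,y,z). The C-terms are nonnegative, so

c² + εz ≥ Σ_B λᵢ f sin kᵢα ≥ (c²/x) Σ_B λᵢ cos kᵢα = c².

This contradicts z < 0.

**Case 5: z ≤ 0, x = 0.** This part of the section is bounded by the spiral C, which continues with a vertical edge at (0,1,0). The argument of Case 2 leaves only the foot (0,0,−cos⁷⁵δ) of the bottom face. All other inequalities are strict there, so it is a nondegenerate stable equilibrium.

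### 2.4 The centroid

Let M_± be three times the integral of |z| over the part of P with x, y ≥ 0 and ±z > 0. We must show M₊ < M₋.

**Upper half.** In polar coordinates (r,ψ) in the xz-plane, M₊ = ∬ r(ψ,y)³ sin ψ dy dψ. Put g = 0.8526 > 0.852 sec β and

$$G(h)=\int_0^{0.6}\bigl(h+(g-h)y/0.6\bigr)^3dy=0.15\,(h^3+h^2g+hg^2+g^3).$$

For y ≤ 0.6 use D. The ranges ψ ≥ 36° and ψ ≤ 36° contribute at most

$$\int_{\pi/5}^{\pi/2}G(Re^{a\psi})\sin\psi\,d\psi<0.6261,\qquad \tfrac12\sin36^\circ\tan36^\circ\,G(h_{18})<0.1624 .$$

For y ≥ 0.6 use A. It gives r ≤ g_A(y) sec Δ(ψ), where g_A is the profile of the spiral polygon A and Δ is the distance from {36°, 63°, 90°}. We have ∫₀^{π/2} sec³Δ sin ψ dψ < 1.046. With (y₁,g₁) = sec²⁰α·(cos 54°, sin 54°),

$$\int_{0.6}^1g_A^3\,dy\le\frac34\int_0^{3\pi/10}e^{4b\varphi}\sin^2\varphi\,d\varphi-\frac{y_1g_1^3}4+0.828^3(y_1-0.6)<0.1025 .$$

Thus **M₊ < 0.6261 + 0.1624 + 0.1073 = 0.8958.**

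**Lower half.** Let Σ be the convex region in the first quadrant of the (x,f)-plane bounded by r(φ) = R exp(−bφ − b²/2). The polyhedron contains the set

{z ≤ 0, (x,f) ∈ Σ, c ≤ exp(−qt − q²/2)}.

Indeed, B and C hold by the third property of spirals, and the other inequalities hold by Lemma 4. For A′, note that y > cos 38° forces φ > 52°, and so r(φ) < 0.98R.

Let X(f) be the length of the slice of Σ at height f, and put j(τ) = 3∫₀¹ c²X(cτ) dc. The function j is decreasing, it is concave for τ ≤ r(π/2), and τ³j(τ) is nondecreasing. Since X(f) < 0.81 for f ≥ 0.98,

$$M_-\ge\int_0^{\pi/2}j(\tau(t))\sin t\,dt-2.43\,(q+q^2/2).$$

The subtracted term is less than 0.0256. At τ = r(γ) sin γ, splitting the region into a sector and a triangle gives

$$j(\tau)=\frac34\Bigl(r(\gamma)\cos\gamma+\tau^{-3}\int_0^\gamma r^4\sin^2\varphi\,d\varphi\Bigr).$$

This yields the following values, rounded down.

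| γ | 53° | 59° | 68° | 90° |
|---|---|---|---|---|
| τ | 0.9913 | 1.0613 | 1.1438 | 1.2225 |
| j | 0.9759 | 0.9235 | 0.8492 | 0.7529 |

By concavity, j(τ) ≥ 0.9693 − 0.75(τ−1) on [1, sec 18°]. Over t ≥ 38° we have ∫ sin t dt = cos 38° and ∫(τ−1) sin t dt < 0.02511. So this range contributes more than 0.7449.

The range t ≤ 38° contributes R⁻¹∫₁ᴿ j(τ) dτ. Use trapezoids up to 1.2225, and the bound j ≥ 0.7529(1.2225/τ)³ beyond. The contribution exceeds 0.1790.

Thus **M₋ > 0.7449 + 0.1790 − 0.0256 = 0.8983 > M₊.** Theorem 1 follows. ∎

## 3. Pits, smoothing and filling

From now on d ≥ 3, all bodies contain o in their interior, and equilibria are taken relative to o. Standard facts on convex bodies are in [9]. Let B be the unit ball, K° the polar body, and

$$M(K)=\int_Kx\,dx=\frac1{d+1}\int_{\mathbb S}\rho_K(v)^{d+1}v\,dv .$$

The set of equilibrium directions is E(K) = {ρ_K = h_K} = E(K°). It contains all local extrema of ρ_K, and membership in it depends only on the germ of ρ_K. A direction lies in E(K) exactly when h_K has no negative one-sided directional derivative there. Uniform convergence of ρ and h gives:

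**(E)** If K_j → K, then E(K_j) eventually lies in any given neighborhood of E(K).

Each component of a closed sublevel set contains a pit. We say that A ⊂ 𝕊 *drains* f if it meets all these components. The number of pits, when finite, is the least size of a draining set.

A pit at level t has arbitrarily small compact neighborhoods on whose boundary f > t. Hence being a pit is a local property, and the number of pits is lower semicontinuous under uniform convergence. For Morse bodies and nondegenerate polytopes, s = m₀ and u = mₙ. **This proves necessity in Theorem 2.**

**Lemma 6.** The function h_K has s(K) pits and u(K) peaks. In particular, polarity exchanges s and u, and adding εB preserves both.

*Proof.* The compact set {(v,w) ∈ 𝕊×𝕊 : h(w) ≤ t v·w} projects onto {ρ ≤ t} and onto {h ≤ t}, with spherically convex fibers. It contains the diagonal over {h ≤ t}. So for every t the inclusion {h ≤ t} ⊂ {ρ ≤ t} is bijective on components, and pits correspond. For peaks, apply this to K°. ∎

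Call a body *round* if its boundary is C^∞ with positive curvature. At an equilibrium at distance r with principal curvatures κᵢ, the Hessians of h and ρ have eigenvalues 1/κᵢ − r and r − r²κᵢ. So the type of a round body can be read from either function.

**Lemma 7.** Suppose that h_K is C² near E(K), with nondegenerate critical points there. Then K is a limit of round Morse bodies with the same numbers of critical points of each index, and with all the orthogonal symmetries of K. The same holds for a Morse body K.

*Proof.* Average the rotations of h_K against a smooth approximate identity on SO(d) that is invariant under conjugation by O(d), and add 1/j. The resulting support functions of round bodies converge uniformly, and in C² near E(K). Now use (E). For a Morse body, apply this to K°. ∎

We next use the filling operation familiar from topological simplification; compare [1]. For a finite nonempty set A ⊂ 𝕊, let f_A(v) be the infimum, over paths from v to A, of the maximum of f on the path. The following properties are immediate.

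- f_A is continuous, f_A ≥ f, and f_A = f on A.
- f_A is locally constant on {f_A > f}.
- ‖f_A − g_A‖_∞ ≤ ‖f − g‖_∞.
- A drains f_A, and f_A = f if A drains f.

**Lemma 8.** If h is a support function, then so is h_A, and h_A has no more peaks than h.

*Proof.* Extend h_A homogeneously. Where h_A = h, a linear support of h also supports h_A. Elsewhere h_A is locally a positive multiple of the norm. A continuous function with a local affine support at each point is convex.

Every component of {h_A ≥ t} meets {h ≥ t}, because h_A = h on the boundary of each component of {h_A > h}. So any set draining −h also drains −h_A. ∎

## 4. Removing equilibria while keeping convexity

Filling creates plateaus. We tilt them by harmonic functions, which introduce no new extrema.

**Lemma 9.** Let h be the support function of a round Morse body, with distinct critical values, and let A be a nonempty set of its local minima. Then h_A is a limit of support functions of round Morse bodies having exactly |A| minima and no more maxima than h.

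*Proof.* **The plateaus.** Let W be a component of {h_A > h}, with h_A = c on W. It is a component of {h < c}. Its closure misses A, but the component of {h ≤ c} containing it meets A. So W̄ is not open in {h ≤ c}.

Near a regular point, or a critical point of index at least 2, the set {h < c} is connected and dense in {h ≤ c}. Hence ∂W contains a critical point p of index 1, and exactly one of the two local sectors of {h < c} at p belongs to W. No other critical point lies on ∂W.

There are finitely many such components, and their closures are disjoint. Indeed, two of them could meet only at p, and their closures would then form a component of {h ≤ c} missing A.

Choose Morse coordinates (x,y) ∈ ℝ×ℝⁿ⁻¹ at p, scaled to include |x|, |y| ≤ 4. In them h = c + κ(|y|² − x²) with κ > 0, and W = {x > |y|}.

**The tilt.** We construct a smooth function g near W̄ such that:

1. g = x + const near p;
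2. on ∂W∖{p}, dg is never a nonpositive multiple of dh;
3. the critical points of g in W are nondegenerate, of index neither 0 nor n.

Choose a smooth radial function γ(y) with γ = |y| for |y| ≥ 1, γ > |y| for |y| < 1, and 0 < y·∇γ ≤ |y| for y ≠ 0. Removing the tip {|y| ≤ x < γ(y)} from W̄ leaves a connected smooth compact domain N. We regard it as a domain in ℝⁿ by stereographic projection.

Take smooth data on ∂N that vanish outside the piece {x = γ(y), |y| < 2}. On that piece let them be negative, with positive derivative in |y|². Let g₀ be their harmonic extension to N, continued smoothly a little beyond N. By Hopf's lemma, g₀ has positive outward derivative where the data vanish, and ∂ₓg₀ > 0 at (γ(0),0). So property 2 holds for g₀ on ∂W ∩ N.

Use the coordinates (ξ,y), where ξ = x − γ(y). Put X = y·∂_y + θ(y)∂_ξ, where θ ≥ 0 is a bump function of small support with θ(0) = 1. Then Xx > 0. For small τ > 0, also Xg₀ > 0 on {|ξ| ≤ τ, |y| ≤ 3/2}.

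Let ω be smooth and nondecreasing, with ω = 0 for ξ ≤ −τ and ω = 1 for ξ ≥ −τ/2. Put g = g₀ near N, and near the tip put

g = ω(ξ)g₀ + (1 − ω(ξ))(x − C).

For large C, on the tip,

Xg = ωXg₀ + (1−ω)Xx + ω′θ(g₀ − x + C) > 0.

Consider the boundary cone x = |y| of the tip. Property 2 is clear where ξ ≤ −τ. Elsewhere θ = 0 if τ is small, so Xh = 2κ|y|(|y| − y·∇γ) ≥ 0, and property 2 follows from Xg > 0.

Finally, add a small generic linear function on N, cut off so that it vanishes near p. This preserves properties 1 and 2, and creates no critical point in the tip. By Sard's theorem the critical points in N become nondegenerate. Their Hessians are trace-free, which gives property 3.

**Conclusion.** Extend g to 𝕊 with support close to W̄, and sum over all W. For ε > 0 and sufficiently small η > 0, the function h_A + (ε + ηg) is a sum of support functions.

It has no equilibrium on ∂W∖{p}, since its subdifferential there, {λ dh + η dg : 0 ≤ λ ≤ 1}, misses 0. At p, the direction −∂ₓ is a descent direction. Near p and outside W̄ its differential is dh + η dx, whose only zero lies in W. Its remaining equilibria are therefore the saddles of g in the sets W and the critical points of h outside all the W̄. The minima among the latter are exactly the points of A. Apply Lemma 7. ∎

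From now on, the value ∞ for S or U means that the corresponding number is not prescribed.

**Proposition 10.** Every K with s(K) ≤ S and u(K) ≤ U is a limit of round Morse bodies, not necessarily centered, with m₀ = S and mₙ = U.

*Proof.* Let h_j → h_K be support functions of round Morse bodies with distinct critical values. If S is finite, take a set A draining h_K with |A| ≤ S. Replace each a ∈ A by a minimizer of h_j on the component of {h_j ≤ h_j(a)} containing a, obtaining a set A_j. Then

h_j ≤ (h_j)_{A_j} ≤ (h_j)_A → h_K.

Lemma 9 gives approximants with m₀ ≤ S. If U is finite, apply the same argument to their polars, slightly perturbed to separate the critical values. This gives mₙ ≤ U without increasing m₀.

To add one minimum, replace h by its constant boundary value on a small sublevel ball about a minimum. Tilt as in Lemma 9, using g = (x² − t²)² + |y|² in Morse coordinates, with t small. This replaces the minimum by two minima and a point of index 1 < n. Maxima are added by polarity. ∎

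## 5. Proof of Theorem 3

We use Brouwer's theorem in this form: a continuous vector field V on a ball, with V(a)·a > 0 on the boundary, has a zero.

**(a)** By Lemma 7 and a small translation, we may assume that K is round, Morse and centered.

*Controlling the centroid.* Let χ be a smooth G-invariant cutoff on 𝕊 that vanishes near E(K) and equals 1 off a small neighborhood of E(K). For small a ∈ ℝᵈ, let K_a have support function h_K(u) + χ(u) a·u. The derivative of M(K_a) at 0 is

$$a\mapsto\int_{\partial K}\chi(\nu)(a\cdot\nu)\,x\,dA,$$

where ν is the outer unit normal. This map is close to vol(K) times the identity. Fix a small r such that M(K_a)·a > 0 for |a| = r, and such that K_a is round with E(K_a) = E(K) for |a| ≤ r.

Near an equilibrium at distance R from o, write ∂K as a graph z = R − F(w). By a G-equivariant C²-small change, supported where χ(ν) = 0, we may assume that F is quadratic near 0. The properties of the K_a just listed persist.

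Split w = w₁ + w₂ ∈ T₁ ⊕ T₂ according to whether the principal curvatures are below or above 1/R. Then F = ½N₁(w₁)² + ½N₂(w₂)² for Euclidean norms Nᵢ, the index is dim T₂, and for nonzero vectors

R N₁(w₁)² < |w₁|² and R N₂(w₂)² > |w₂|².  (2)

*The local model.* Take polyhedral norms N_{i,j} → Nᵢ invariant under the stabilizer of the equilibrium. Put

$$\varphi_1(t)=\int_0^t\frac{\lfloor js\rfloor}j\,ds,\qquad \varphi_2(t)=\int_0^t\frac{\lceil js\rceil}j\,ds,\qquad F_j=\varepsilon_j+\sum_{i=1}^2\varphi_i(N_{i,j}(w_i)).$$

Choose ε_j → 0 so that F_j > F on a fixed small ball. The affine pieces of the convex function F_j over this ball define finitely many half-spaces. As j → ∞, these become uniformly close to supporting half-spaces of K_a. Make the choices equivariantly at all equilibria.

Let P_j(a) be the intersection of all these half-spaces with the supporting half-spaces of K_a whose normals lie in a finite G-invariant 1/j-net. Then P_j(a) is continuous in a and tends to K_a uniformly in a. For large j its boundary over each small ball is the graph z = R − F_j(w). Indeed, this graph lies in K_a, and by strict convexity it satisfies the inequalities coming from the other equilibria.

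By (E), all equilibria of P_j(a) lie on these graphs. At an equilibrium, w ∈ z ∂F_j(w). The slopes of φ₁ at t are at most t, and those of φ₂ are at least t. Hence

|w₁|² ≤ z N_{1,j}(w₁)² and |w₂|² ≥ z N_{2,j}(w₂)².

As z is close to R, (2) forces w = 0. This point is a nondegenerate equilibrium in the face {w₂ = 0, N_{1,j}(w₁) ≤ 1/j}, so its index is dim T₂.

For a in the fixed space of G, the polytope P_j(a) is G-invariant and its moment lies in that space. Brouwer's theorem in that space gives a centered P_j(a).

**(b)** If P is a nondegenerate polytope, then E(P+εB) = E(P). Near each equilibrium, ∂(P+εB) is the product of a flat face and a sphere of radius ε. So P+εB is Morse of the same type, and Lemma 7 gives necessity.

Conversely, let f be a Morse function on 𝕊. Let w₁,…,w_{d+1} be the vertices of a regular simplex centered at o, and put w_{d+2} = 0. For small δ > 0 there are disjoint closed caps C₁,…,C_{d+1} with ∫_{Cᵢ} v dv = δ(wᵢ − w_{i+1}). Cover nearly all the rest of 𝕊 by finitely many further disjoint closed caps.

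Choose min f < t₁ < … < t_{d+2} < max f. Since n ≥ 2, diffeomorphisms can shrink these caps and move their centers to any distinct points. So, after composing f with a diffeomorphism, we have tᵢ < f < t_{i+1} on Cᵢ and f < t₁ on the further caps.

The continuous function m(t) = ∫_{f>t} v dv then has m(tᵢ) close to δwᵢ for i ≤ d+1, and these vectors positively span ℝᵈ. Hence the convex cone of integrals ∫ψm dt, with ψ smooth and positive, is dense and therefore equals ℝᵈ. Choose ψ with integral zero, and let Ψ′ = ψ. Then ∫Ψ(f(v)) v dv = 0. For small ε, the body with ρ^{d+1} = 1 + εΨ∘f is round, centered and of the required type. Apply (a). ∎

## 6. Sufficiency in Theorem 2

Let K be centered, with s(K) ≤ S and u(K) ≤ U. Call K *good* if it is a limit of the required polytopes. Limits of good bodies are good, and balls are good by Theorem 3(b). The remaining task is to center the approximants of Proposition 10 without creating equilibria.

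Write h = h_K and ρ = ρ_K. A boundary point is *smooth* if it has a unique outer normal ν. Almost all boundary points are smooth, and a hyperplane through o meets ∂K in zero area.

### Step 1: First variation

Let Φ = ΣtᵢΦᵢ be convex in x, where the finitely many functions Φᵢ(x,u) are continuous and uniformly Lipschitz in x. Define

L[Φ] = {x : x·u + Φ(x,u) ≤ h_L(u) for all u ∈ 𝕊}.

On bounded sets, the convex function max_u (x·u − h_L(u) + Φ(x,u)) is within O(|t|) of the signed distance to ∂L. So for small t and L near K, the set L[Φ] is a convex body depending continuously on (L,t). Moreover ρ_t := ρ_{K[Φ]} = ρ + O(|t|). We claim that

$$M(K[\Phi])=D(\Phi)+o(|t|),\qquad D(\Phi)=-\int_{\partial K}\Phi(x,\nu)\,x\,dA.\tag{3}$$

Let x = ρ(v)v be smooth. At ρ_t(v)v, the expression (ρ_t−ρ) v·u + Φ is nonpositive for u = ν. It is nonnegative for any active u, and the active u tend to ν. Thus ρ_t − ρ = −Φ(x,ν)/(v·ν) + o(|t|), and dominated convergence gives (3).

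### Step 2: A flexible point suffices

*If K has a smooth exposed point x₀ that is not an equilibrium, then K is good.*

Take a closed neighborhood V ⊂ 𝕊 of x₀/|x₀| disjoint from E(K). Take a bump function χ ≥ 0 at the normal of x₀, so concentrated that the faces with normals in supp χ project radially into int V. Put Φ_b = −χ(u) b·x for b ∈ ℝᵈ.

The map b ↦ D(Φ_b) is positive definite. So M(K[Φ_b])·b > 0 on a small sphere |b| = r. This persists for the approximants K_j of Proposition 10. Hence some K_j[Φ_b] with |b| ≤ r is centered.

For small r and large j, neither K_j nor K_j[Φ_b] has an equilibrium direction in V, by (E). Outside V their radial functions agree, because the modified inequalities have a uniform slack there. So K_j[Φ_b] is Morse, of the same type as K_j. Apply Theorem 3(a), and let r → 0 and j → ∞.

This settles C¹ bodies and strictly convex bodies. Indeed, unless K is a ball, 𝕊∖E(K) is open and nonempty. A differentiability point in this set, of h in the first case and of ρ in the second, supplies x₀.

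### Step 3: A criterion

*Suppose that there is a continuous family L_b, for small b ∈ ℝᵈ, with L₀ = K, s(L_b) ≤ S, u(L_b) ≤ U and M(L_b) = b + o(|b|). Then K is good.*

For small r and much smaller ε, Brouwer's theorem gives a centered body L_b + εB with |b| ≤ r. It is C¹, so it is good by Lemma 6 and Step 2.

### Step 4: Perturbations that create no pits

A *cut* is a function χ(u) max(ℓ(x),0), where χ ≥ 0 is continuous, ℓ is affine, and ℓ(h(u)u) < 0 on supp χ. A *level change* is a function ψ(h(u)) with ψ Lipschitz.

*If Φ is a small nonnegative combination of finitely many fixed cuts and level changes, then s(K[Φ]) ≤ s(K).*

Write Φ = ψ(h(u)) + Σχᵢ(u) max(ℓᵢ(x),0), and put f = h − ψ(h). This is a strictly increasing function of h, so it has s(K) pits. The radial function ρ′ of K[Φ] satisfies ρ′ ≤ f. It is therefore enough to join each v ∈ {ρ′ ≤ t} to {f ≤ t} within {ρ′ ≤ t}.

The point ρ′(v)v lies on a supporting hyperplane x·u + Σθᵢχᵢ(u)ℓᵢ(x) = f(u), with θᵢ ∈ {0,1}. The foot p of this hyperplane is close to h(u)u. So χᵢ(u)ℓᵢ(p) ≤ 0, and p·u ≥ f(u). The broken line from ρ′(v)v through p to f(u)u therefore avoids int K[Φ] and stays in tB. Its radial projection is the required path.

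Suppose that D maps a convex cone of such functions onto ℝᵈ. Choose Φᵢ^± in the cone with D(Φᵢ^±) = ±eᵢ, and put Φ_b = Σ|bᵢ| Φᵢ^{sign bᵢ}. Then

s(K[Φ_b]) ≤ S and M(K[Φ_b]) = b + o(|b|).  (4)

If the image of the cone is not ℝᵈ, there is a unit vector e with D(Φ)·e ≥ 0 throughout the cone.

### Step 5: The obstruction is a spherical cap

*Suppose that D(Φ)·e ≥ 0 for every cut Φ. Put c = ρ(e) and z = x·e. Then ρ ≡ c near e, and h(ν) ≥ c at every smooth point with z > 0.*

Let x = ρ(v)v be smooth with z > 0, and put p = h(ν)ν. Then p·e ≥ x·e. Otherwise take ℓ = z − z₀ with max(0, p·e) < z₀ < x·e, and χ concentrated near ν; this cut has D·e < 0.

Consequently ν·e ≥ (v·e)/(v·ν) ≥ (v·e)(v·ν) > 0. Since ∇ρ(v) = −ρ(v)(ν − (v·ν)v)/(v·ν), we obtain ∇ρ·e ≤ 0 almost everywhere on the upper hemisphere. Integrating along meridians gives ρ ≥ c there. In particular h(ν) ≥ ρ(ν) ≥ c.

It follows that ce is smooth with normal e, and that faces with normals near e lie in {z > 0}. Suppose that a smooth point x near ce differs from its associated p. An affine ℓ with ℓ(x) > 0 > ℓ(p) then again gives a cut with D·e < 0. Hence ∇ρ = 0 almost everywhere near e, as claimed.

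### Step 6: Equilibria of zero area

Here Step 5 shows that cuts alone give a family satisfying (4). If U = ∞, apply Step 3.

Otherwise let A drain g = 1/ρ, with |A| ≤ U. Put g_b = 1/ρ_{K[Φ_b]}, and define L_b by 1/ρ_{L_b} = (g_b)_A. By Lemmas 6 and 8 applied to the polar, L_b is convex, u(L_b) ≤ U and s(L_b) ≤ S. Since g_A = g,

0 ≤ (g_b)_A − g_b ≤ C|b|.

Fix v ∉ E(K), and choose x ∈ int K with x·v > ρ(v). For small b, the segment from v/g_b(v) to x lies in K[Φ_b], and the norm increases along it. So g_b ≤ g_b(v) on its radial projection. At the endpoint of that path, (g_b)_A ≤ 1/|x| + C|b| < g_b(v). Thus (g_b)_A(v) = g_b(v) for all sufficiently small b.

As E(K) has measure zero, dominated convergence gives M(L_b) = b + o(|b|). Step 3 completes the proof of (b).

### Step 7: Arbitrary bodies, with U = ∞

Use both cuts and level changes. By (4) and Step 3, we may assume that D(Φ)·e ≥ 0 for all of them. Level changes have both signs, so

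$$\int_{\partial K}\max(c-h(\nu),0)\,z\,dA=0 .$$

By Step 5 the integrand is nonpositive. Hence h(ν) ≥ c almost everywhere, and so ρ ≥ c. Thus ρ attains its global minimum on a cap about e.

Choose a smooth function f supported in a smaller cap and depending only on the distance from e. Let it decrease strictly from a positive central value to a negative minimum, and then increase strictly to 0. Adjust its positive part so that ∫f(v) v dv = 0.

For small η > 0, the body K′ with ρ_{K′}^{d+1} = ρ^{d+1} + ηf is convex and centered. Exactly one of its pits meets supp f. Its other pits are pits of ρ, different from the one containing the cap. So s(K′) ≤ s(K).

Finally, K′ has positively curved smooth points that are not equilibria, so it is good by Step 2. Letting η → 0 proves (a). ∎
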